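\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Optimal regularity in the thin obstacle problem]{Optimal regularity in the thin obstacle problem for the $p(x)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal H\"older exponent for the gradient of minimizers of the thin obstacle problem with $p(x)$-growth in the plane, and in every dimension when $p(x)$ is close to $2$. If $p(\cdot)\in C^{0,\beta}$ and $\gamma=\max p$, this exponent is the smaller of $\beta$ and $\big(\gamma+\sqrt{\gamma^2+32(\gamma-1)}\big)/(16(\gamma-1))$, and it is attained. For all dimensions and exponents we obtain gradient estimates with no loss in $\beta$.
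\end{abstract}

\section{\bf Introduction}

The subject of this paper is the optimal regularity in the \emph{thin obstacle problem for the $p(x)$-Laplacian}. Thus $u$ denotes a minimizer of
\begin{equation}\label{ftnl}
\mathcal{F}_{p(\cdot)}(v):=\int_{B_1^+}\frac{1}{p(x)}|Dv|^{p(x)}\,dx
\end{equation}
in the class
\begin{equation}\label{adm}
\mathcal{A}=\big\{v\in W^{1,p(\cdot)}(B_1^+): v=g \text{ on } (\partial B_1)^+,\ v\ge0 \text{ on } T_1\big\}.
\end{equation}
Here $n\ge2$, $B_1^+$ is the upper half of the unit ball of $\mr^n$, $(\partial B_1)^+$ and $T_1$ are the curved and flat parts of its boundary, and $g\in W^{1,p(\cdot)}(B_1^+)$. We assume that
\begin{equation}\label{hyp}
1<\gamma_1\le p(x)\le\gamma_2<\infty,\qquad p(\cdot)\in C^{0,\beta}(\overline{B_1^+}),\quad 0<\beta<1.
\end{equation}

When $p(x)\equiv2$, minimizers are $C^{1,\alpha}$ by Caffarelli \cite{Caf}. The optimal exponent $\frac12$ is due to Richardson \cite{Ric} in the plane and to Athanasopoulos and Caffarelli \cite{AC} in general. Optimal regularity has since been established for linear equations with H\"older coefficients by R\"uland and Shi \cite{RS}, for nondegenerate nonlinear energies by Abbatiello, Andreucci and Spadaro \cite{AAS}, and for convex fully nonlinear uniformly elliptic equations by Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR}. These results do not cover the $p$-Laplacian, which loses ellipticity at every free boundary point, because $Du$ vanishes there.

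When $p(x)\equiv p\in(1,\infty)$, Andersson and Mikayelyan \cite{AMik} proved $C^{1,\alpha_0}$-regularity with an unspecified $\alpha_0>0$. Byun, Lee, Oh and Park \cite{BLOP} treated \eqref{ftnl}--\eqref{hyp} and obtained the exponent $\frac{\alpha_0\beta}{2(4n+4\alpha_0+\beta)\gamma_2}$. Bessa, Costa Silva and Sousa \cite{BCS} recently considered Orlicz growth, again with an unspecified exponent. As far as we know, the optimal exponent has not been determined for any $p\ne2$, even for constant $p$ in the plane.

Our aim is to identify it. Let
\begin{equation}\label{astar}
\alpha_*(p):=\frac{p+\sqrt{p^2+32(p-1)}}{16(p-1)}
\end{equation}
be the positive root of $8(p-1)\alpha^2-p\alpha-1=0$. This is a decreasing function of $p$, with $\alpha_*(\frac97)=1$, $\alpha_*(2)=\frac12$ and $\alpha_*(\infty)=\frac18$. The main result, Theorem \ref{main}, says that if $n=2$, or if $n\ge3$ and $|p(x)-2|\le\delta(n)$, then
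\[
u\in C^{1,\alpha}(\overline{B_{1/2}^+})\quad\text{with}\quad \alpha=\min\{\beta,\alpha_*(\gamma_2)\}.
\]
Moreover, $|Du(x)|\le c|x-x_0|^{\alpha_*(p(x_0))}$ at each free boundary point $x_0$, however small $\beta$ is. Both exponents are sharp. For arbitrary $n,\gamma_1,\gamma_2$ we prove that $u\in C^{1,\alpha}$ whenever $\alpha\le\beta$ and $\alpha<\alpha_0$, which is sharp if $\beta<\alpha_0$. We do not determine the optimal exponent when $n\ge3$, $p$ is far from $2$ and $\beta\ge\alpha_0$, and our $\delta(n)$ is not explicit.

The proof has two main parts. The first is a classification of global solutions with slow growth. In the plane we square the complex gradient, a classical device for the Signorini problem, and reflect it to an entire quasiregular map. We then use the hodograph method of Iwaniec and Manfredi \cite{IM}. Up to symmetries and constant factors, the only nonaffine solution of slow growth is a function $U_p$ which is homogeneous of degree $1+\alpha_*(p)$; it belongs to the family of quasiradial $p$-harmonic functions of Krol' and Aronsson \cite{Kro,Aro}. The second part is an improvement of flatness near $U_p$, which yields the endpoint exponent. The linearized equation is degenerate, but it separates in the hodograph variables of $U_p$. The main difficulty is to prevent concentration along the set $\{DU_p=0\}$.

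Reaching the endpoint through an expansion at the worst points is also the strategy of \cite{RS,CFR}. The compactness scheme for flatness is in the spirit of De Silva \cite{DeS}, and the separation of small and large gradients is as in \cite{ATU}. For $p$-harmonic functions without an obstacle, uniform planar estimates and a Liouville theorem were recently proved in \cite{STU,MSTU}, and sharp estimates near $p=2$ in \cite{LL,Near}. We do not use these four papers.

Section \ref{sec2} contains notation and comparison estimates. Global solutions are classified in Section \ref{sec3}, and flat solutions are studied in Section \ref{sec4}. The main theorem and its sharpness are proved in Section \ref{sec5}.

\section{\bf Preliminaries}\label{sec2}

The following notation is used throughout.
\begin{enumerate}
\item $H=\{x_n>0\}$ and $T=\{x_n=0\}$. For $z\in\overline H$ we put $B_r^+(z)=B_r(z)\cap\overline H$; thus from now on half balls include their flat part. The center is omitted if it is $0$.
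\item $x=(x',x_n)=(x_1,x'',x_n)$, $y=(x_1,x_n)$, $d=d(x)=|y|$ and $L=\{d=0\}$. The variable $x''$ is absent if $n=2$.
\item $\ba_p(\xi)=|\xi|^{p-2}\xi$, and $[\,\cdot\,]_\beta$ is the $C^{0,\beta}$ seminorm.
\end{enumerate}
The letter $c$ denotes positive constants which may vary. They depend on $n,\gamma_1,\gamma_2$ and on any further parameters indicated.

\subsection{Classes of solutions}

Rescaling produces a weight, so we work in a slightly larger class. Let $B$ be a ball centered in $\overline H$. We write $v\in\cS_\kappa(B)$ if $v\in C^1(B^+)$ and
\begin{equation}\label{sig}
\begin{cases}
\dv\big(\omega(x)\ba_{p(x)}(Dv)\big)=0&\text{weakly in } B\cap H,\\
v\ge0,\quad D_nv\le0,\quad vD_nv=0&\text{on } B\cap T,
\end{cases}
\end{equation}
for some functions $\omega>0$ and $p\in[\gamma_1,\gamma_2]$ on $B^+$ with $[\log\omega]_\beta+[p]_\beta\le\kappa$. For $v\in C^1(B^+)$ with bounded gradient, integration by parts shows that \eqref{sig} is equivalent to the variational inequality
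\begin{equation}\label{vi}
\int_{B^+}\omega\,\ba_{p(x)}(Dv)\cdot D\phi\,dx\ge0
\end{equation}
for all $\phi\in W^{1,1}$ with $\phi=0$ on $\partial B\cap H$ and $\phi\ge-v$ on $B\cap T$. If $\kappa=0$, so that $p$ is constant, we call $v$ a \emph{$p$-solution}. It is \emph{global} if it is defined on all of $\overline H$.

Let $\zeta\in T$, $r,\Lambda>0$, and let $O$ be orthogonal with $Oe_n=e_n$. The new weight being $\omega\Lambda^{p}$ in the new variables, we have on the corresponding balls
\begin{equation}\label{scale}
v\in\cS_\kappa\quad\Longrightarrow\quad \frac{v(\zeta+rOx)}{r\Lambda}\in\cS_{\tilde\kappa},\qquad \tilde\kappa=r^\beta(1+|\log\Lambda|)\kappa .
\end{equation}

\subsection{Auxiliary lemmas}

We take two known results as our starting point.

\begin{lemma}\label{known}
\textup{(i)} \cite[Theorem 4.4]{BLOP} Under \eqref{hyp}, a minimizer of \eqref{ftnl} in \eqref{adm} is $C^1$ in $B_1^+$, up to $T_1$.

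\textup{(ii)} \cite[Theorem 4.3]{AMik}, \cite[Lemma 4.2]{BLOP} There is $\alpha_0=\alpha_0(n,\gamma_1,\gamma_2)\in(0,1)$ with the following property. Let $p\in[\gamma_1,\gamma_2]$ be constant, and let $h$ minimize $\int_{B_1^+(z)}|Dh|^p\,dx$ among functions which have its values on $\partial B_1(z)\cap H$ and are nonnegative on $T$. Then for $0<t<1$,
\begin{equation}\label{am}
\|Dh\|_{C^{0,\alpha_0}(B_t^+(z))}\le c(t)\|Dh\|_{L^p(B_1^+(z))}.
\end{equation}
\end{lemma}

The cited statements concern smaller concentric half balls. The forms above follow by scaling and covering, together with the interior estimates \cite{AMin,DiB}. Testing \eqref{vi} with $-\eta^ph$, where $\eta$ is a cut-off function, shows that the right side of \eqref{am} can be replaced by $c(t)\sup|h|$. In particular, locally bounded families of $p$-solutions are precompact in $C^1_{\rm loc}$. From now on $\alpha_0$ is any exponent for which \eqref{am} holds.

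\begin{lemma}[Comparison estimates]\label{comp}
Let $v\in\cS_\kappa(B_1(z))$ with $\kappa\le K$ and $|Dv|\le M$, and let $p_0=p(x_0)$ for some $x_0\in B_1^+(z)$. There is a $p_0$-solution $h$ in $B_1(z)$ such that
\[
\|v-h\|_{C^1(B_{3/4}^+(z))}\le c\kappa^\sigma,\qquad\text{and moreover}\qquad \|Dv\|_{C^{0,\sigma}(B_{3/4}^+(z))}\le c .
\]
Here $\sigma=\sigma(n,\gamma_1,\gamma_2,\beta)>0$ and $c=c(\beta,K,M)$.
\end{lemma}

\begin{proof}
Normalize $\omega(x_0)=1$. Since $t^{\gamma_1-1}|\log t|$ is bounded near $0$, we have $|\omega\ba_{p(x)}(\xi)-\ba_{p_0}(\xi)|\le c\kappa$ for $|\xi|\le M$. Let $h$ be the minimizer in Lemma \ref{known}(ii) with exponent $p_0$ and the boundary values of $v$. Then $\|Dh\|_{L^{p_0}}\le c$. Adding the variational inequalities of $v$ and $h$ gives
\[
\int_{B_1^+(z)}(|Dv|+|Dh|)^{p_0-2}|Dv-Dh|^2\,dx\le c\kappa\int_{B_1^+(z)}|Dv-Dh|\,dx\le c\kappa .
\]
By H\"older's inequality,
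\begin{equation}\label{L1}
\|Dv-Dh\|_{L^1(B_1^+(z))}\le c\kappa^{\sigma_1},\qquad \sigma_1=1/\max\{2,\gamma_2\}.
\end{equation}
Now apply \eqref{L1} and \eqref{am} in a ball $B_r(x)$ with $x\in B_{3/4}^+(z)$ and $r\le\frac14$, using \eqref{scale} with $\Lambda=1$. For $\rho\le r/2$, the mean oscillation of $Dv$ on $B_\rho^+(x)$ is then at most
\[
c(\rho/r)^{\alpha_0}+c(r/\rho)^nr^{\beta\sigma_1}.
\]
The choice $\rho=r^{1+\beta\sigma_1/(n+\alpha_0)}$ and Campanato's theorem \cite[Theorem 2.9]{Giu} give the H\"older bound for $Dv$. Interpolating between this bound, \eqref{am} and \eqref{L1}, and using Poincar\'e's inequality, we obtain the estimate for $v-h$ with a smaller $\sigma$.
\end{proof}

\begin{lemma}\label{nondeg}
\textup{(i)} If $v\in\cS_\kappa(B)$ and $Dv\ne0$ on $B\cap T$, then either $D_nv\equiv0$ or $v\equiv0$ on $B\cap T$. Hence the even or the odd reflection of $v$ is a $C^1$ weak solution in $B$, with $\omega$ and $p$ reflected evenly.

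\textup{(ii)} If $v\in\cS_K(B_1(z))$, $|Dv|\le M$ and $|Dv(z)|=1$, then
\[
|Dv(x)-Dv(z)|\le c(\beta,K,M)|x-z|^\beta\quad\text{in }B_1^+(z).
\]
\end{lemma}

\begin{proof}
The relatively closed sets $\{D_nv=0\}$ and $\{v=0\}$ cover the connected set $B\cap T$. The tangential gradient vanishes on the second one, so they are disjoint. This proves (i).

For (ii), Lemma \ref{comp} gives $\frac34\le|Dv|\le\frac54$ in $B^+_{1/c}(z)$, and we reflect $v$ by (i). Normalize $\omega(z)=1$, and suppose that $Dv\in C^{0,s}$ near $z$. For $\bar x$ near $z$ put $\xi=Dv(\bar x)$. The function $w=v-\xi\cdot x$ solves the uniformly elliptic equation with constant coefficients
\[
\dv\big(\omega(\bar x)D\ba_{p(\bar x)}(\xi)Dw\big)=\dv f,\qquad |f(x)|\le c|x-\bar x|^{\min\{\beta,2s\}} .
\]
Campanato's estimates for such equations give $Dv\in C^{0,\min\{\beta,2s\}}$ in a smaller ball, with a bound. Starting from $s=\sigma$, we reach $\beta$ in finitely many steps.
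\end{proof}

\section{\bf Classification of global solutions}\label{sec3}

In this section $p$ is constant, and we identify $\mr^2$ with $\mathbb C$. Let $V(y)$ be a planar $p$-harmonic function with invertible gradient $\xi=DV=e^{s+i\theta}$. Its Legendre transform $\Phi(\xi)=y\cdot\xi-V(y)$ satisfies $D^2\Phi=(D^2V)^{-1}$ and
\begin{equation}\label{hod}
y=D\Phi=e^{-s+i\theta}(\Phi_s+i\Phi_\theta).
\end{equation}
Using Cramer's rule in the frame $e^{i\theta},ie^{i\theta}$, we see that the $p$-Laplace equation is equivalent to
\begin{equation}\label{leg}
\cL\Phi:=\Phi_{ss}+(p-2)\Phi_s+(p-1)\Phi_{\theta\theta}=0 .
\end{equation}
For $m>0$ let $\lambda_m>0>\lambda_m^-$ be the roots of $\lambda^2+(p-2)\lambda=(p-1)m^2$. Then $\lambda_m$ increases with $m$, and
\[
\lambda_1=1,\qquad \lambda_3=1+\frac1{\alpha_*(p)} .
\]
We put $\alpha^*(p):=1/(\lambda_2-1)>\alpha_*(p)$. This is the exponent of \cite{IM}, and $\alpha^*(2)=1$.

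We first construct the model solution. On the quadrant $Q=\{-\frac\pi2\le\theta\le0\}$ let $\Phi=c_pe^{\lambda s}\cos3\theta$, where $\lambda=\lambda_3$ and $c_p>0$. Then $\cL\Phi=0$ and
\begin{align}
D\Phi&=c_pe^{(\lambda-1)s+i\theta}(\lambda\cos3\theta-3i\sin3\theta),\notag\\
\det D^2\Phi&=-c_p^2(\lambda-1)^2e^{(2\lambda-4)s}\Big(\frac{\lambda^2}{p-1}\cos^23\theta+9\sin^23\theta\Big)<0.\label{det}
\end{align}
So $\arg D\Phi$ is strictly monotone in $\theta$, and it runs from $0$ to $\pi$ as $\theta$ runs from $0$ to $-\frac\pi2$. Thus $D\Phi$ is a homeomorphism of $Q$ onto the closed upper half plane, and a diffeomorphism away from $0$. Define
\[
U_p(y):=y\cdot\xi-\Phi(\xi)=(\lambda-1)\Phi(\xi),\qquad y=D\Phi(\xi),
\]
and regard $U_p$ as a function on $\overline H\subset\mr^n$ independent of $x''$. We have $DU_p=\xi$. On $T\cap\{x_1>0\}$ we have $U_p>0=D_nU_p$, and on $T\cap\{x_1<0\}$ we have $U_p=0>D_nU_p$. Hence $U_p$ is a global $p$-solution, homogeneous of degree $1+\alpha_*(p)$. We fix $c_p$ by $\sup_{B_1^+}|DU_p|=1$. Then $U_p$ depends continuously on $p$, in $C^1_{\rm loc}(\overline H)$ and in $C^\infty_{\rm loc}(\overline H\setminus L)$, and
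\begin{equation}\label{Ugrad}
c^{-1}d^{\alpha_*(p)}\le|DU_p|=e^s\le d^{\alpha_*(p)} .
\end{equation}

\begin{theorem}[Liouville theorem in the plane]\label{liou}
Let $n=2$, $1<p<\infty$ and $0<\nu<\alpha^*(p)$. Suppose that $|DV(y)|\le c(1+|y|)^\nu$.

\textup{(i)} If $V$ is $p$-harmonic in $\mr^2$, then $V$ is affine.

\textup{(ii)} If $V$ is a global $p$-solution, then either $V$ is affine or $V=AU_p(\pm y_1-t,y_2)$ for some $A>0$ and $t\in\mr$.
\end{theorem}

Part (i) is an interior statement (compare \cite{STU,MSTU}), which the proof gives at no extra cost.

\begin{proof}
Suppose that $V$ is not affine.

\emph{Step 1: reflection.} The complex gradient $F=D_1V-iD_2V$ is quasiregular where $V$ is $p$-harmonic \cite{BI,Man}. Hence so is $G=F^2$. In case (ii), $G$ is real on $T$, because $D_1V\,D_2V=0$ there. We extend it by $G(\bar y)=\overline{G(y)}$, and we extend its Beltrami coefficient by the same rule.

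Let $\chi$ be the quasiconformal map of $\mathbb C$ with this coefficient which fixes $0$ and $1$ (see \cite[Chapter 5]{AIM}). In case (ii) it commutes with conjugation and preserves $H$. By the Sto\"ilow factorization and Schwarz reflection, $G=P\circ\chi$ with $P$ entire. Since $\chi^{\pm1}$ grow at most polynomially, $P$ is a polynomial of some degree $N\ge1$. In case (i) $N$ is even.

\emph{Step 2: the hodograph transform near infinity.} For large $s_0$, $G$ is an $N$-fold covering of $\{|\zeta|>e^{2s_0}\}$ by a punctured neighborhood of infinity. So there is a continuous map $y(s,\theta)$, defined for $s>s_0$ and $\theta\in\mr$, with
\[
G(y(s,\theta))=e^{2s-2i\theta}.
\]
It has period $N\pi$ in $\theta$. For large $s$ it winds once clockwise around $0$ in each period. As $s\to\infty$, $|y|$ tends to infinity, at most exponentially in $s$.

Near a point where $G\ne0$, each branch of $\sqrt G$ is the complex gradient of a smooth $p$-harmonic function. Up to sign, this function is $V(y)$, $V(\bar y)$, or the reflection from Lemma \ref{nondeg}(i). Thus $y(s,\theta)$, as a function of $\xi=e^{s+i\theta}$, is locally the inverse of the gradient of such a function. Being the inverse of a quasiconformal map up to conjugation, it lies in $W^{1,2}_{\rm loc}$, and almost everywhere its differential is the inverse of the Hessian. Therefore \eqref{hod} holds with a function $\Phi(s,\theta)$ solving \eqref{leg}, which is smooth by ellipticity.

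The derivatives $\Phi_s,\Phi_\theta$ have period $2N\pi$. Expanding in a Fourier series, we get
\begin{equation}\label{series}
\Phi=c_0\theta+\Phi_0(s)+\sum_{m\in\frac1N\mathbb N}\operatorname{Re}\Big[\big(a_me^{\lambda_ms}+b_me^{\lambda_m^-s}\big)e^{im\theta}\Big],
\end{equation}
where $\Phi_0'$ is a multiple of $e^{(2-p)s}$. Because of the exponential bound, only finitely many $a_m$ are nonzero. The terms $c_0\theta$, $\Phi_0$ and the series with the coefficients $b_m$ contribute $o(1)$ to \eqref{hod} as $s\to\infty$. Since $|y|\to\infty$, the largest $m$ with $a_m\ne0$ satisfies $\lambda_m>1$, and uniformly in $\theta$,
\[
y=|a_m|e^{(\lambda_m-1)s+i\theta}\big(\lambda_m\cos(m\theta+\theta_0)-im\sin(m\theta+\theta_0)+o(1)\big).
\]
Over $0\le\theta\le2N\pi$ the right side has winding number $N-mN$, and the left side has winding number $-2$. Hence
\[
m=1+\frac2N,\qquad c^{-1}\le \frac{|DV(y)|}{|y|^{1/(\lambda_m-1)}}\le c\quad\text{for large }|y|.
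\]
If $N\ge2$, then $1/(\lambda_m-1)\ge\alpha^*(p)>\nu$, which is impossible. This proves (i). In case (ii) we obtain $N=1$ and $m=3$.

\emph{Step 3: the case $N=1$.} Now $G$ is a homeomorphism of $\mathbb C$. By symmetry its zero lies on $T$, and we move it to $0$. The map $G$ sends $\overline H$ onto a closed half plane and $T$ onto $\mr$. So $DV$ maps $\overline H$ homeomorphically onto a closed coordinate quadrant, and $T$ onto its boundary. Since $D_2V\le0$ on $T$, we may assume, after changing the sign of $y_1$, that this quadrant is $Q$.

Step 2 applies with $s_0=-\infty$, and $y\to0$ as $s\to-\infty$. This forces $c_0=0$, $\Phi_0'=0$, $a_1=0$ and $b_m=0$ for all $m$. The period $\pi$ of $y$ forces $a_2=0$. Thus, up to a constant, $\Phi=e^{\lambda_3s}\operatorname{Re}(a_3e^{3i\theta})$. As $y(s,0)\in T$, the number $a_3$ is real, and as $D\Phi(Q)=\overline H$, it is positive. Hence $DV=A\,DU_p$ for some $A>0$. Finally $V=AU_p$, since both functions vanish at the points of $T$ where $D_2V<0$.
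\end{proof}

For $p=2$ the classification extends to all dimensions by an argument of Athanasopoulos, Caffarelli and Salsa \cite{ACS}.

\begin{lemma}\label{liou2}
Let $V$ be a nonaffine global $2$-solution with $|DV|\le c(1+|x|)^\nu$, where $0<\nu<1$. Then $V=AU_2(e\cdot x'-t,x_n)$ for some $A>0$, $|e|=1$ and $t\in\mr$.
\end{lemma}

\begin{proof}
Extend $V$ evenly, and let $e$ be a tangential direction. The functions $(D_eV)^\pm$ are continuous, vanish on $T\cap\{V=0\}$, and are harmonic where positive. So they are subharmonic. If $D_eV$ changed sign, it would have a zero. The Alt--Caffarelli--Friedman functional \cite{ACF} of $(D_eV)^\pm$ centered at this zero is nondecreasing in the radius $R$, and it is $O(R^{4\nu-4})$. It therefore vanishes identically, so one of the two functions is zero, a contradiction.

Thus no $D_eV$ changes sign. Hence the tangential gradient cannot take two linearly independent values, and $V$ depends only on $x_n$ and one tangential variable. Theorem \ref{liou} applies.
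\end{proof}

\section{\bf Improvement of flatness}\label{sec4}

Throughout this section either $n=2$, or $n\ge3$ and $[\gamma_1,\gamma_2]=[\frac32,3]$. We write $U=U_p$ and $\alpha=\alpha_*(p)$, and we note that $\alpha<\frac34$ if $n\ge3$. All constants are uniform in $p\in[\gamma_1,\gamma_2]$.

The linearization at $U$ is
\begin{equation}\label{lin}
\begin{cases}
\dv\big(D\ba_p(DU)Dw\big)=0&\text{in }H,\\
w=0&\text{on }T\cap\{x_1<0\},\\
D_nw=0&\text{on }T\cap\{x_1>0\}.
\end{cases}
\end{equation}
Its solutions are understood to be smooth away from $L$, and no condition is imposed on $L$. The problem is invariant under dilations and under translations along $L$.

\begin{lemma}\label{linlem}
There is $\sigma_0>0$ with the following property. If $w$ solves \eqref{lin} in $B_{3/4}^+\setminus L$ and $|w|\le1$, then in $B_{1/2}^+\setminus L$ we have $|w|\le cd^{\sigma_0}$ and
\begin{equation}\label{exp}
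\big|w-(b_0+b\cdot x'')D_1U-b_1U\big|\le c|x|^{1+\alpha+\sigma_0},
\end{equation}
for some $b_0,b_1\in\mr$ and $b\in\mr^{n-2}$ bounded by $c$.
\end{lemma}

\begin{proof}
\emph{Step 1: change of variables.} Write $w(y,x'')=W(DU(y),x'')$. Let $\mathsf A=D\ba_p(DU)$ and $\mathsf H=D^2U$, both as $2\times2$ matrices in the variable $y$. The components of $DU$ solve the equation in \eqref{lin}, so
\[
\dv_y(\mathsf AD_yw)=\operatorname{tr}(\mathsf{HAH}\,D^2_\xi W).
\]
Since $\operatorname{tr}(\mathsf{AH})=0$, the Cayley--Hamilton theorem gives $\mathsf{HAH}=|\det\mathsf H|\operatorname{cof}\mathsf A$. The remaining part of the operator in \eqref{lin} is $|DU|^{p-2}\Delta_{x''}$. In the variables $DU=e^{s+i\theta}$, problem \eqref{lin} therefore reads
\begin{equation}\label{linhod}
\cL W+J\Delta_{x''}W=0,\qquad W|_{\theta=-\pi/2}=0,\qquad W_\theta|_{\theta=0}=0,
\end{equation}
where $J=e^{2s}|\det D^2\Phi|$. By \eqref{det} and \eqref{Ugrad}, the quantities $J$, $e^{2s/\alpha}$ and $d^2$ are comparable. Also $D_1U=e^s\cos\theta$, and $U$ is a multiple of $e^{\lambda_3s}\cos3\theta$.

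\emph{Step 2: decay at $L$.} Choose $\tau>0$ with $\tau\alpha\le1$ and $\tau^2+|p-2|\tau\le\frac{p-1}8$. The positive functions $\psi_\pm=e^{\pm\tau s}\cos\frac\theta2$ satisfy the Neumann condition at $\theta=0$, and $\cL\psi_\pm\le-\frac{p-1}8\psi_\pm$. Let $x_0\in L\cap B_{1/2}$ and $\eta>0$. Since $J\le c\psi_+$, for a large constant $c_1$ the function
\[
c_1\psi_++64|x''-x_0''|^2+\eta\psi_-
\]
is a supersolution in $\{0<d<\frac18,\ |x''-x_0''|<\frac18\}$. It dominates $|w|$ near $L$, on the outer boundary and on the Dirichlet part. By the maximum principle it dominates $|w|$ everywhere. Letting $\eta\to0$ and setting $x''=x_0''$ gives $|w|\le cd^{\tau\alpha}$. The same argument works in any ball compactly contained in $B_{3/4}$.

Schauder estimates on balls of radius $d/2$ now give $|Dw|\le cd^{\tau\alpha-1}$. Hence $w$ has a local $C^{0,\tau\alpha}$ estimate up to $L$. We apply this estimate repeatedly to incremental quotients in $x''$, as in \cite[Lemma 5.6]{CC}. It follows that the $x''$-derivatives of $w$ of each order are bounded on smaller balls.

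\emph{Step 3: expansion for fixed $x''$.} Fix $|x''|\le\frac18$, and fix $s_0<0$ such that $s\le s_0+1$ implies $d\le\frac18$. Put
\[
\mu=\lambda_3+\min\Big\{\frac13,\frac{\lambda_5-\lambda_3}2\Big\}.
\]
If $n\ge3$, then $\mu\le2/\alpha$, because $\alpha<\frac34$. Hence $\cL W=f$ with $|f|\le ce^{\mu s}$ for $s\le s_0+1$. If $n=2$, then $f=0$.

Expand $W=\sum_{m\text{ odd}}W_m(s)\cos m\theta$ on $(-\frac\pi2,0)$. Then
\[
W_m''+(p-2)W_m'-(p-1)m^2W_m=O(e^{\mu s}),
\]
and $W_m$ is bounded as $s\to-\infty$. For $m=1,3$, variation of constants gives
\[
W_m=k_me^{\lambda_ms}+O(e^{\mu s}),\qquad |k_m|\le c .
\]
Let $Y(s)$ be the $L^2(d\theta)$ norm of the sum over $m\ge5$. Where $Y>0$, the equation and the Cauchy--Schwarz inequality give
\[
Y''+(p-2)Y'-25(p-1)Y\ge-ce^{\mu s}.
\]
As $0<\mu<\lambda_5$, we can compare $Y$ with $ce^{\mu s}+\eta e^{\lambda_5^-s}$ and let $\eta\to0$. This gives $Y\le ce^{\mu s}$. The local $L^2$--$L^\infty$ estimate for $\cL$ on rectangles of unit length then yields, for $s\le s_0-1$,
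\[
\big|W-k_1(x'')e^s\cos\theta-k_3(x'')e^{\lambda_3s}\cos3\theta\big|\le ce^{\mu s}\le cd^{\alpha\mu},
\]
where $\alpha\mu>1+\alpha$.

The coefficients $k_1,k_3$ depend linearly on $w$ and are bounded by $c\sup|w|$. Applying this to first and second difference quotients in $x''$, we find that they are $C^{1,1}$ near $x''=0$, with bounded norms. Replacing $k_1$ by its affine Taylor polynomial and $k_3$ by $k_3(0)$ produces an error of at most $c|x''|^2d^\alpha+c|x''|d^{1+\alpha}\le c|x|^{2+\alpha}$. This proves \eqref{exp} for small $|x|$. For other $x$ it is trivial.
\end{proof}

Next we explain how \eqref{lin} arises. Let $p_j\to p$, and let $h_j$ be $p_j$-solutions in $B_R$ with $|h_j-U_{p_j}|\le\eps_j\to0$. Put
\begin{equation}\label{wj}
w_j=(h_j-U_{p_j})/\eps_j .
\end{equation}
By Lemma \ref{known}, $h_j\to U$ in $C^1_{\rm loc}$. On a compact set disjoint from $L$ and for large $j$, we therefore have $Dh_j\ne0$, $h_j>0$ on $T\cap\{x_1>0\}$, and $D_nh_j<0$ on $T\cap\{x_1<0\}$. So $w_j$ satisfies the boundary conditions in \eqref{lin} there. After local reflections, $h_j$ converges smoothly, and $w_j$ solves a linear equation whose coefficients
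\[
\int_0^1D\ba_{p_j}\big(tDh_j+(1-t)DU_{p_j}\big)\,dt
\]
converge smoothly to $D\ba_p(DU)$. Hence a subsequence of $w_j$ converges, locally uniformly off $L$, to a solution $w$ of \eqref{lin} with $|w|\le1$.

If $w$ is defined on all of $\overline H\setminus L$, Lemma \ref{linlem} applied to $w(Rx)$ gives $|w|\le c(d/R)^{\sigma_0}$ for all large $R$, so $w=0$. Consequently,
\begin{equation}\label{vanish}
\begin{gathered}
\text{if }|h_j-U_{p_j}|\le\eps_j\to0\text{ in }B^+_{R_j}\text{ and }R_j\to\infty,\\
\text{then }w_j\to0\text{ locally uniformly in }\overline H\setminus L.
\end{gathered}
\end{equation}
The next lemma is the nonlinear counterpart of this fact.

\begin{lemma}\label{rigid}
If $V$ is a global $p$-solution and $V-U$ is bounded, then $V=U$.
\end{lemma}

\begin{proof}
Let $R_j=d(x_j)\to\infty$, and let $\zeta_j$ be the projection of $x_j$ on $L$. Applying \eqref{vanish} to $R_j^{-1-\alpha}V(\zeta_j+R_jx)$ shows that $(V-U)(x_j)\to0$. Thus $V-U\to0$ uniformly as $d\to\infty$.

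Extend $U$ and $V$ evenly. They are $p$-superharmonic in $\mr^n$, and $p$-harmonic off their respective zero sets in $T$. The translates $V(\cdot+\zeta)$, $\zeta\in L$, are equi-Lipschitz on bounded sets by Lemma \ref{known}. So their infimum $\underline V$ and their supremum $\overline V$ are locally Lipschitz functions of $y$ alone.

We use two standard facts \cite[Chapter 7]{HKM}. A continuous infimum of $p$-superharmonic functions is $p$-superharmonic, and a locally bounded $p$-superharmonic function is a weak supersolution. The same holds for suprema and subsolutions. Moreover, a weak supersolution or subsolution independent of $x''$ is also one in the plane.

Let $\eta>0$. The planar open set $\{\underline V<U-\eta\}$ is bounded. It does not meet $T\cap\{U=0\}$, since $\underline V\ge0$ on $T$. So $U$ is $p$-harmonic in this set, while $\underline V$ is a supersolution. By the comparison principle, the set is empty.

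The planar open set $\{\overline V>U+\eta\}$ is also bounded. At its points on $T$ we have $\overline V>\eta$. By equicontinuity, near such a point $\overline V$ is a supremum of translates which are positive, and hence $p$-harmonic, on one fixed neighborhood. Thus $\overline V$ is a subsolution in this set, while $U+\eta$ is a supersolution. So this set is empty as well. Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{lemma}[Improvement of flatness]\label{iof}
There are $\varrho\in(0,\frac18)$, $\eps_0>0$ and $c_0>0$ with the following property. If $h$ is a $p$-solution with $|h-U|\le\eps\le\eps_0$ in $B_{3/4}^+$, then
\[
|h-AU(e\cdot x'-t,x_n)|\le\tfrac14\eps\varrho^{1+\alpha}\quad\text{in }B_{2\varrho}^+
\]
for some $A,t\in\mr$ and some unit vector $e\in\mr^{n-1}$ with $|A-1|+|e-e_1|+|t|\le c_0\eps$.
\end{lemma}

\begin{proof}
With $c$ from Lemma \ref{linlem}, let $c_0=4c$, and choose $\varrho$ so that $c(2\varrho)^{1+\alpha+\sigma_0}\le\frac18\varrho^{1+\alpha}$ for all admissible $p$. Suppose that the conclusion fails for $p_j$-solutions $h_j$ with $\eps_j\to0$ and $p_j\to p$. Put $\alpha_j=\alpha_*(p_j)$. Along a subsequence, the functions \eqref{wj} converge off $L$ to a solution $w$ of \eqref{lin}, which extends continuously by $0$ to $L$. We claim that the convergence is uniform in $B_{1/2}^+$.

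Otherwise, along a subsequence, there are $\eta>0$ and $x_j\in B_{1/2}^+$ with $d(x_j)\to0$ and $|w_j(x_j)|\ge\eta$. Let $\zeta_j$ be the projection of $x_j$ on $L$, and put
\[
r_j=\max\big\{d(x_j),\eps_j^{1/(1+\alpha_j)}\big\},\qquad \tilde h_j(x)=\frac{h_j(\zeta_j+r_jx)}{r_j^{1+\alpha_j}},\qquad \tilde\eps_j=\frac{\eps_j}{r_j^{1+\alpha_j}}\le1 .
\]
Then $r_j\to0$ and $|\tilde h_j-U_{p_j}|\le\tilde\eps_j$ in $B^+_{1/(4r_j)}$. At the point $\tilde x_j=(x_j-\zeta_j)/r_j$, which satisfies $|\tilde x_j|=d(\tilde x_j)\le1$, we have $|\tilde h_j-U_{p_j}|\ge\eta\tilde\eps_j$. We may assume that $\tilde\eps_j$ converges. If the limit is $0$, then $d(\tilde x_j)=1$ for large $j$, and we contradict \eqref{vanish}. If the limit is positive, a subsequence of $\tilde h_j$ converges to a global $p$-solution $V\ne U$ with $|V-U|\le1$, and we contradict Lemma \ref{rigid}. The claim follows.

Let $b_0,b,b_1$ be as in \eqref{exp}. Take $A=1+\eps_jb_1$, $t=-\eps_jb_0$ and $e=(1,\eps_jb)/|(1,\eps_jb)|$. Since $U_{p_j}\to U$ in $C^1_{\rm loc}$,
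\[
\frac{AU_{p_j}(e\cdot x'-t,x_n)-U_{p_j}(x)}{\eps_j}\longrightarrow(b_0+b\cdot x'')D_1U+b_1U
\]
uniformly in $B_1^+$. By the claim and \eqref{exp}, the conclusion of the lemma holds for $h_j$ when $j$ is large. This is a contradiction.
\end{proof}

We now iterate this lemma for a variable exponent.

\begin{lemma}\label{flat}
There are $\eps_*>0$, independent of $\beta$, and $\kappa_*=\kappa_*(\beta)>0$ with the following property. Let $v\in\cS_{\kappa_*}(B_1)$, and let $z\in\overline H$ satisfy $|z|\le\frac12$ and $z''=0$. Put $U=U_{p(z)}$ and $\alpha=\alpha_*(p(z))$, and suppose that
\[
|v-U|\le\eps_*,\qquad|Dv-DU|\le1\qquad\text{in }B_1^+ .
\]
Then $\sup_{B_r^+(z)}|Dv|\le c\,(r^\alpha+|Dv(z)|)$ for $0<r\le\frac12$.
\end{lemma}

\begin{proof}
Starting from $v_0=v$, we construct rescalings
\[
v_k(x)=\frac{v(\zeta_k+\varrho^kO_kx)}{\Lambda_k\varrho^{k(1+\alpha)}},\qquad \tfrac12\le\Lambda_k\le2,
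\]
as in \eqref{scale}, such that the point $z_k$ corresponding to $z$ satisfies $|z_k|\le\frac12$ and $z_k''=0$, and
\begin{equation}\label{ind}
|v_k-U|\le E_k,\qquad|Dv_k-DU|\le1\qquad\text{in }B_1^+ .
\end{equation}
The numbers $E_k$ are defined as follows. By \eqref{scale}, such a $v_k$ lies in $\cS_{\kappa_k}(B_1)$ with $\kappa_k=c\kappa_*(1+k)\varrho^{k\beta}$, and $|Dv_k|\le2$. If $\kappa_*$ is small, then $\kappa_k\le1$, and Lemma \ref{comp} provides a $p(z)$-solution $h_k$ with
\[
\|v_k-h_k\|_{C^1(B_{3/4}^+)}\le\eta_k:=c(\beta)\kappa_k^\sigma .
\]
Given $\eps_*$, we take $\kappa_*$ so small that $4\varrho^{-1-\alpha}\sum_k\eta_k\le\eps_*$, and we set
\[
E_0=\eps_*,\qquad E_{k+1}=\tfrac12E_k+4\varrho^{-1-\alpha}\eta_k .
\]
Then $\sum_k(E_k+\eta_k)\le5\eps_*$. All the smallness conditions on $\eps_*$ below are independent of $\beta$.

Suppose that $v_k$ has been constructed. We have $|h_k-U|\le E_k+\eta_k\le5\eps_*$ in $B_{3/4}^+$. Lemma \ref{known} and interpolation give
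\begin{equation}\label{gclose}
|Dv_k-DU|\le c\eps_*^{\alpha_0/2}\quad\text{in }\overline{B_{1/2}^+}.
\end{equation}
If $|z_k|>\varrho/4$, we stop. In this case \eqref{Ugrad} and \eqref{gclose} give $|Dv_k(z_k)|\ge1/c$ for small $\eps_*$, that is,
\begin{equation}\label{stop}
\varrho^{k\alpha}\le c|Dv(z)| .
\end{equation}

If $|z_k|\le\varrho/4$, we apply Lemma \ref{iof} to $h_k$ with $\eps=E_k+\eta_k$. We obtain $P=AU(e\cdot x'-t,x_n)$ such that, in $B_{2\varrho}^+$,
\[
|v_k-P|\le\tfrac14E_k\varrho^{1+\alpha}+2\eta_k,\qquad|Dv_k-DP|\le c\eps_*^{\alpha_0/2}\le\tfrac12\varrho^\alpha .
\]
Let $\zeta$ be the orthogonal projection of $z_k$ on $T\cap\{e\cdot x'=t\}$. Both $|\zeta|$ and $|z_k-\zeta|$ are at most $|z_k|+|t|\le\varrho/2$. Choose an orthogonal $O$ with $Oe_1=(e,0)$ and $Oe_n=e_n$, and put
\[
v_{k+1}(x)=\frac{v_k(\zeta+\varrho Ox)}{A\varrho^{1+\alpha}},\qquad\Lambda_{k+1}=A\Lambda_k .
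\]
This rescaling turns $P$ into $U$, and $A\ge\frac12$. So \eqref{ind} holds for $k+1$, and $z_{k+1}$ has the required properties. The sum of the numbers $|A-1|$ over all steps is at most $5c_0\eps_*$, so $\Lambda_{k+1}\in[\frac12,2]$. This completes the induction.

For every $k$ reached in the construction, \eqref{ind} gives $|Dv|\le4\varrho^{k\alpha}$ in $B^+_{\varrho^k/2}(z)$. Given $r$, choose $k$ with $\varrho^{k+1}<2r\le\varrho^k$. If this $k$ is reached, we get the bound $cr^\alpha$. Otherwise we use the last index and \eqref{stop}, and we get the bound $c|Dv(z)|$.
\end{proof}

\section{\bf Optimal H\"older continuity of the gradient}\label{sec5}

It remains to show that a solution whose gradient decays too slowly must become flat. For a given center $z$ we write $S(r)=\sup_{B_r^+(z)}|DV|$. Let $\nu>0$. A \emph{boundary $(p,\nu)$-profile} is a global $p$-solution $V$ with a center $z=te_n$, $t\ge0$, such that
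\begin{equation}\label{prof}
DV(z)=0,\qquad S(1)=1,\qquad S(R)\le R^\nu\quad\text{for }R\ge1 .
\end{equation}
An \emph{interior $(p,\nu)$-profile} is a $p$-harmonic function in $\mr^n$ satisfying \eqref{prof} with $z=0$ and with suprema over full balls.

\begin{lemma}\label{cpt}
Let $V_j\in\cS_{\kappa_j}(B_{R_j}(z_j))$, where $z_j=t_je_n$, $R_j\to\infty$, $\kappa_j\to0$ and $p_j(z_j)\to p$. Suppose that $DV_j(z_j)\to0$, $S_j(1)=1$, and $S_j(R)\le R^\nu$ for $1\le R\le R_j$. Then either an interior $(p,\nu)$-profile exists, or, along a subsequence, $t_j\to t$ and $V_j$ converges in $C^1_{\rm loc}(\overline H)$ to a boundary $(p,\nu)$-profile with center $te_n$.
\end{lemma}

\begin{proof}
By Lemma \ref{comp} and scaling, the gradients are uniformly H\"older continuous on $B_R^+(z_j)$ for each $R$. We pass to subsequences freely. If $t_j\to\infty$, then $V_j(z_j+\cdot)-V_j(z_j)$ converges to an interior profile.

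Let now $t_j\to t$, and recall that $V_j(0)\ge0$. If $V_j(0)\to\infty$, then $V_j-V_j(0)$ converges to a $p$-harmonic function in $H$ with $D_nV=0$ on $T$. Its even extension, translated by $te_n$, is an interior profile, because reflection maps $B_R(te_n)\setminus\overline H$ into $B_R^+(te_n)$. If $V_j(0)$ is bounded, the second alternative holds.
\end{proof}

\begin{lemma}\label{proflem}
There is $\delta=\delta(n)\in(0,\frac12)$ with the following property. Let $n=2$ and $p\in[\gamma_1,\gamma_2]$, or let $n\ge3$ and $|p-2|\le\delta$. Then for some $\nu>\alpha_*(p)$ there is no interior $(p,\nu)$-profile, and every boundary $(p,\nu)$-profile satisfies $t\le\frac14$ and, after an orthogonal change of $x'$,
\[
|V-U_p|\le\tfrac12\eps_*,\qquad|DV-DU_p|\le\tfrac12\qquad\text{in }B_1^+ .
\]
\end{lemma}

\begin{proof}
If $n=2$, take $\nu\in(\alpha_*(p),\alpha^*(p))$. Profiles are not affine, so Theorem \ref{liou} excludes interior profiles. Together with \eqref{prof}, it shows that a boundary profile has $t=0$ and equals $U_p(\pm y_1,y_2)$.

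If $n\ge3$, take $\nu=\frac34$. Here $\eps_*$ depends only on $n$. There is no interior $(2,\nu)$-profile, by Liouville's theorem for harmonic functions. By Lemma \ref{liou2}, each boundary $(2,\nu)$-profile has $t=0$ and equals $U_2$ up to an orthogonal change of $x'$. Suppose that the assertion fails for some $p_j\to2$. Interior profiles for $p_j$ would subconverge to an interior profile for $p=2$, so they do not exist for large $j$. By Lemma \ref{cpt}, the offending boundary profiles subconverge to a rotation of $U_2$, with $t_j\to0$. Since $U_{p_j}\to U_2$ in $C^1_{\rm loc}$, this is a contradiction.
\end{proof}

\begin{lemma}[Growth of the gradient]\label{growth}
Let $v\in\cS_K(B_1(z))$ with $|Dv|\le M$. Then
\begin{equation}\label{gr}
\sup_{B_r^+(z)}|Dv|\le c\,\big(r^\alpha+|Dv(z)|\big)\qquad\text{for }0<r\le1
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $0<\alpha<\alpha_0$, with $c=c(\alpha,\beta,K,M)$;
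\item[(ii)] $n=2$ or $|p(\cdot)-2|\le\delta$, and $\alpha=\alpha_*(p(z))$, with $c=c(\beta,K,M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that \eqref{gr} fails with $c=j^2$ for functions $v_j$, centers $z_j$ and exponents $\alpha_j$. We may assume that $z_j'=0$ and $p_j(z_j)\to p$. In case (i) let $\nu=\alpha_j=\alpha$. In case (ii) let $\nu$ be given by Lemma \ref{proflem} for $p$. In both cases $\alpha_j\le\nu$ for large $j$.

Put $g_j=|Dv_j(z_j)|$ and $S_j(r)=\sup_{B_r^+(z_j)}|Dv_j|$. For large $j>M$, continuity gives $r_j\in(0,1)$ such that
\begin{equation}\label{select}
\Lambda_j:=S_j(r_j)=j(r_j^\nu+g_j),\qquad S_j(r)\le j(r^\nu+g_j)\quad\text{for }r_j\le r\le1 .
\end{equation}
Since $jr_j^\nu\le\Lambda_j\le M$, we have $r_j\to0$ and $r_j^\beta(1+|\log\Lambda_j|)\to0$. By \eqref{scale} and \eqref{select}, the functions $V_j(x)=v_j(r_jx)/(r_j\Lambda_j)$, with centers $z_j/r_j$, satisfy the hypotheses of Lemma \ref{cpt}.

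In case (i), a profile of either kind would satisfy $[DV]_{\alpha_0}\le cR^{\nu-\alpha_0}$ on the ball of radius $R$ about its center, by \eqref{am}. Letting $R\to\infty$ gives $DV\equiv0$, which contradicts $S(1)=1$.

In case (ii), Lemmas \ref{cpt} and \ref{proflem} show that, along a subsequence and after an orthogonal change of $x'$, Lemma \ref{flat} applies to $V_j$ at $z_j/r_j$. Scaling back and using $\alpha_j\le\nu$, we obtain for $r\le r_j/2$
\[
S_j(r)\le c\big(\Lambda_j(r/r_j)^{\alpha_j}+g_j\big)\le cj\,(r^{\alpha_j}+g_j).
\]
For $r\ge r_j/2$ the same bound follows from \eqref{select}. As $cj<j^2$ for large $j$, this contradicts the choice of $v_j$.
\end{proof}

We are now in a position to prove the main result.

\begin{theorem}[Optimal H\"older continuity of the gradient]\label{main}
Assume \eqref{hyp}, and let $u$ be a minimizer of \eqref{ftnl} in the class \eqref{adm}.
\begin{enumerate}
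\item[(i)] In every dimension, $u\in C^{1,\alpha}(\overline{B_{1/2}^+})$ whenever $0<\alpha\le\beta$ and $\alpha<\alpha_0$.
\item[(ii)] Let $n=2$, or let $n\ge3$ and $2-\delta(n)\le\gamma_1\le\gamma_2\le2+\delta(n)$. Then
\[
u\in C^{1,\alpha}(\overline{B_{1/2}^+}),\qquad\alpha=\min\{\beta,\alpha_*(\gamma_2)\}.
\]
Moreover, if $x_0\in\overline{B_{1/2}^+}$ and $Du(x_0)=0$, in particular if $x_0$ lies on the boundary in $T_1$ of the contact set $T_1\cap\{u=0\}$, then
\begin{equation}\label{point}
|Du(x)|\le c|x-x_0|^{\alpha_*(p(x_0))}\quad\text{for }x\in B_{1/4}^+(x_0).
\end{equation}
\item[(iii)] The exponent in \eqref{point} cannot be increased. If $\gamma_1<\gamma_2$, the exponent $\min\{\beta,\alpha_*(\gamma_2)\}$ cannot be increased in the class \eqref{hyp}. These statements hold in every dimension.
\end{enumerate}
The seminorm $[Du]_\alpha$ on $\overline{B_{1/2}^+}$ and the constant in \eqref{point} are bounded in terms of $n$, $\gamma_1$, $\gamma_2$, $\alpha$, $\beta$, $[p]_\beta$ and $\sup_{B_{3/4}^+}|Du|$.
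\end{theorem}

\begin{proof}
By Lemma \ref{known}(i), $u\in\cS_K(B_1)$ with $K=[p]_\beta$, and $M=\sup_{B_{3/4}^+}|Du|$ is finite. Fix $x_0\in\overline{B_{1/2}^+}$ and put $m_0=|Du(x_0)|$. We apply Lemma \ref{growth} in $B_{1/4}(x_0)$, after a fixed dilation. In case (ii) it gives \eqref{point} when $m_0=0$. At a boundary point of the contact set we do have $m_0=0$: the tangential gradient vanishes on the contact set, and $D_nu$ vanishes on its complement in $T_1$.

Since $\alpha_*$ is decreasing, in both cases (i) and (ii) we have
\begin{equation}\label{final}
\sup_{B_r^+(x_0)}|Du|\le c(r^\alpha+m_0)\quad\text{for }0<r\le\tfrac14 .
\end{equation}
Let $r_0=\min\{m_0^{1/\alpha},\frac14\}$, so that $r_0^\alpha\le m_0\le cr_0^\alpha$. If $r_0\le|x-x_0|<\frac14$, then \eqref{final} gives $|Du(x)-Du(x_0)|\le c|x-x_0|^\alpha$.

If $|x-x_0|<r_0$, then $m_0>0$, and we rescale $u$ by \eqref{scale} with $\zeta=(x_0',0)$, $r=r_0$ and $\Lambda=m_0$. By \eqref{final}, the gradient of the rescaled function is bounded by $c$ in the unit ball about the new center, and it has length $1$ at that center. The rescaled function belongs to $\cS_{\tilde\kappa}$ with
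\[
\tilde\kappa\le Km_0^{\beta/\alpha}(1+|\log m_0|)\le c .
\]
Lemma \ref{nondeg}(ii) and $\alpha\le\beta$ give
\[
|Du(x)-Du(x_0)|\le cm_0\Big(\frac{|x-x_0|}{r_0}\Big)^\beta\le c|x-x_0|^\alpha .
\]
For $|x-x_0|\ge\frac14$ the estimate is trivial. This proves (i) and (ii).

For (iii), note that by convexity a solution of \eqref{sig} with $\omega=1$ is a minimizer for its own boundary values. For a constant exponent $p$, the minimizer $U_p$ has $0$ as a free boundary point, and $|DU_p|$ is comparable to $d^{\alpha_*(p)}$ by \eqref{Ugrad}. Hence \eqref{point} is sharp, and the choice $p=\gamma_2$ shows that $\alpha_*(\gamma_2)$ cannot be exceeded. Finally, let
\[
p(x)=\gamma_2-(\gamma_2-\gamma_1)x_n^\beta,\qquad u(x)=-\int_0^{x_n}2^{1/(p(te_n)-1)}\,dt .
\]
Then $\ba_{p(x)}(Du)=-2e_n$ and $u=0$ on $T$, so $u$ is a minimizer. Since $|Du(x)-Du(0)|$ is comparable to $x_n^\beta$, the exponent $\beta$ cannot be exceeded either.
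\end{proof}

\end{document}
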